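\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\red}[1]{/\!\!/_{\!#1}\,}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imm}{Im}

\title{Global Quotients for All Non-Abelian Symplectic Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martens and Thaddeus expressed the non-Abelian symplectic cut as a global quotient, built from the Vinberg monoid, when the polyhedral set is universal and outward-positive. We remove both hypotheses: every cut is such a quotient, once the base change of the Vinberg monoid is allowed to be non-holomorphic. A holomorphic base change is available whenever the polyhedral set makes no obtuse angle with a wall of the Weyl chamber, and in particular for every universal set. This is sharp. For any other polyhedral set there is a projective manifold whose cut has no invariant compatible K\"ahler structure.
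\end{abstract}

\maketitle

\section{Introduction}

Lerman's symplectic cut \cite{Ler,LMTW} trims a Hamiltonian torus space $M$ so that only the part of its moment image inside a given polyhedral set $P$ remains. It has two descriptions. As a surgery, it discards the points lying over the complement of $P$ and collapses a circle over each of the $n$ facets. As a global quotient, it is the reduction of $M\times\CC^n$ by $U(1)^n$. The second description explains why cuts of K\"ahler or projective spaces are again K\"ahler or projective.

Woodward \cite{Woo96} and Meinrenken \cite{Mei} extended the surgery to any compact connected group $K$, with $P$ now inside the positive Weyl chamber. The circles to be collapsed then act only locally. The resulting cut $M_P$ can fail to be K\"ahler when $M$ is K\"ahler, as Woodward \cite{Woo98a} showed using a criterion of Tolman \cite{Tol}. Weitsman \cite{Wei} and Paradan \cite{Par} started from the other description, and defined cuts by reducing the product of $M$ with a fixed K\"ahler space.

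Martens and Thaddeus \cite{MT} connected the two approaches by means of the Vinberg monoid $\pi:S_G\to\Aff$ of $G=K_\CC$. This is a degeneration of $G$ over an affine space with one coordinate for each simple root $\alpha$. They proved that
\begin{equation}\label{formula}
M_P\cong\Big(\big((M\times S_G)\red{0}K\big)\times_{\Aff}\CC^n\Big)\red{\xi}U(1)^n
\end{equation}
under two hypotheses on $P$. It must be \emph{universal}, meaning simple and perpendicular to the walls it meets. It must also be \emph{outward-positive}, meaning that its outward normals $\beta_i$ are dominant. The second hypothesis makes the monomials $\prod_i z_i^{\langle\beta_i,\alpha\rangle}$, which define the map $\CC^n\to\Aff$, regular. It is a serious restriction: of the two sides of a hyperplane with non-central normal, at most one is outward-positive. It is retained in the later survey \cite{Mar}, and we know of no work that lifts it.

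Our aim is to settle how far (\ref{formula}) extends. We first show that it holds for \emph{every} pair $(M,P)$ for which the cut is defined (Theorem \ref{main} and Corollary \ref{allcuts}). For this, each negative power of $z_i$ is replaced by a positive power of $\bar z_i$, and the map to $\Aff$ is scaled down. If $M$ is not compact, the scale may depend on the moment map. Woodward's non-K\"ahler example is thus also of the form (\ref{formula}).

We then determine when the quotient can be made holomorphic. Call $P$ \emph{wall-positive} if $\langle\beta_i,\alpha\rangle\ge0$ for all $i$ and all those simple roots $\alpha$ whose wall contains a facet of $P$. For such $P$, formula (\ref{formula}) holds with a polynomial map $\CC^n\to\Aff$. Every universal set turns out to be wall-positive, so $(T^*K)_P$ is a K\"ahler quotient of an affine variety for all universal $P$ (Corollary \ref{universal}). Conversely, for every $K$ and every $P$ that is not wall-positive, we construct a projective manifold whose cut has no invariant compatible K\"ahler structure (Theorem \ref{sharp}).

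Both modifications are visible for $K=SU(2)$, where $S_G$ is the space of $2\times2$ matrices and $\pi=\det$. The interval $[0,c]$ is outward-positive, and its fibered product is $\{\det s=z^2\}$. For the half-line $[c,\infty)$ the same recipe asks for $\det s=z^{-2}$, which has no points with $z=0$. We use instead either of the equations
\[
\det s=\frac{\epsilon\,\bar z^2}{(1+|z|^2)^2}\qquad\text{or}\qquad \det s=0 .
\]
The first generalizes to all cuts, but one must prove that its zero set is symplectic. As in Thurston's construction \cite{Thu}, a small parameter takes care of this; the difficulty is that the required estimates must hold near the singularities of the central fiber. The second equation is holomorphic, but it can be used only because $[c,\infty)$ avoids the wall.

The paper is organized as follows. Section \ref{prelim} fixes conventions and recalls the surgery. Section \ref{quot} constructs the global quotient, and Section \ref{kahler} characterizes the cuts that preserve K\"ahler structures. Section \ref{compare} compares the results with earlier work. Appendix \ref{polar} develops the polar coordinates and estimates on $S_G$ used in the main proof, and Appendix \ref{cross} treats K\"ahler structures on cross-sections.

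\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
Fix a maximal torus $T\subset K$, simple roots $\Delta$ and the closed chamber $\ft^*_+$. Weights lie in $\ft^*$ and cocharacters in $\ft$, with the usual integral pairing. We write $k\gamma$ for the coadjoint action and $q:\fk^*\to\ft^*_+$ for the quotient map. A Hamiltonian $K$-orbifold has moment map $\mu$, and $\Phi=q\circ\mu$. We call it \emph{K\"ahler} if it has an invariant complex structure compatible with its symplectic form.

For a symplectic form $d\theta$ with $\theta$ invariant, the moment map is obtained by evaluating $\theta$ on generating vector fields. On $\CC$ we take $\theta=\Imm(\bar z\,dz)$, with moment map $|z|^2$. On $T^*K=\fk^*\times K$ we take $\theta=\langle dk\,k^{-1},\gamma\rangle$, with the actions
\[
\mathcal L_h(\gamma,k)=(h\gamma,hk),\qquad \mathcal R_h(\gamma,k)=(\gamma,kh^{-1}).
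\]
On a $K\times K$-space, the symbols $\mu$, $\Phi$ and all cuts refer to $\mathcal L$, while reductions against $M$ use $\mathcal R$. This is the mirror image of the convention in \cite{MT}. The map $w\mapsto[w,\mu(w),1]$ is an isomorphism
\begin{equation}\label{unit}
M\cong(M\times T^*K)\red{0}K .
\end{equation}
If $V$ is a unitary representation of $K$, we give $\End V$ the form $\theta=\Imm\Tr(ds\,s^*)$. Then $\langle H,\mu(s)\rangle=\Tr(\hat Hss^*)$, where $\hat H$ is the Hermitian operator $-iH$. Along any family $s=pk$ with $p$ Hermitian and $k\in K$, the form $\Tr(p\,dp)$ is real, so
\begin{equation}\label{oneform}
\theta=\langle dk\,k^{-1},\mu(p)\rangle .
\end{equation}

For $x\in\ft^*_+$ let $\Delta(x)=\{\alpha\in\Delta:\langle\alpha^\vee,x\rangle=0\}$. These are the simple roots of the stabilizer $K_x$. Given $x_0\in\ft_+^*$, put $L=K_{x_0}$. A \emph{slice} at $x_0$ is an $L$-invariant open ball $U\subset\fl^*$ about $x_0$ that meets only those root hyperplanes of $\ft^*$ which contain $x_0$. With $O=U\cap\ft^*_+$, the cross-section theorem \cite[Theorem 6.1]{Mei} says that $\mu^{-1}(U)$ is a Hamiltonian $L$-orbifold and that $\Phi^{-1}(O)=K\times_L\mu^{-1}(U)$.

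\subsection{Polyhedral sets}
Let $\beta_1,\dots,\beta_n$ be cocharacters, not necessarily primitive, and let $\xi\in\RR^n$. Put
\[
\ell_i(x)=\xi_i-\langle\beta_i,x\rangle,\qquad P=\{x\in\ft_+^*:\ell_i(x)\ge0\text{ for all }i\},
\]
and write $B_{i\alpha}=\langle\beta_i,\alpha\rangle$, $J(x)=\{i:\ell_i(x)=0\}$ and $\TT=U(1)^n$.

\begin{definition}
A point $x\in P$ is \emph{good} if the $\beta_j$ with $j\in J(x)$ are linearly independent and $B_{j\alpha}=0$ for all $j\in J(x)$, $\alpha\in\Delta(x)$. Let $\Omega$ be the open subset of $\ft^*_+$ consisting of the good points and the points outside $P$.

The set $P$ is \emph{universal} if $\Omega=\ft^*_+$. It is \emph{admissible} for $M$ if $\Phi(M)\subset\Omega$ and, whenever $\mu(w)=x\in P$, the stabilizer algebra $\fk_w$ meets the span of $\{\beta_j:j\in J(x)\}$ trivially.
\end{definition}

This includes every pair that is admissible in the sense of \cite[Definition 2.1]{MT}.

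At a good point $x$, the $\beta_j$ with $j\in J(x)$ are central in $\fk_x$. Together with the coroots of $\Delta(x)$ they are therefore linearly independent. Consequently each wall and each hyperplane $\ell_j=0$ through $x$ contains its own facet of $P$. Deleting a redundant inequality thus changes no cut, and we assume from now on that $P$ has full dimension and that the $\ell_i$ define $n$ distinct facets, none contained in a wall.

\subsection{The cut}\label{cut}
We recall the construction of \cite{Woo96,Mei}, in a form that uses the same torus in every chart. Let $P$ be admissible for $M$, let $x_0$ be good, and put $J=J(x_0)$. Choose a slice so small that $\ell_i>0$ on $O$ for $i\notin J$. The circles $\beta_j$, $j\in J$, are central in $L$. They therefore act on $K\times_L\mu^{-1}(U)$ through the second factor, with Hamiltonians $\langle\beta_j,\Phi\rangle$. So $\TT$ acts on
\[
X_O(M)=\Phi^{-1}(O)\times\CC^J\times T^*U(1)^{J^c}.
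\]
Its moment map $y$ has components $y_j=\langle\beta_j,\Phi\rangle+|v_j|^2$ for $j\in J$, where $v\in\CC^J$. For $i\notin J$, $y_i$ is the fiber coordinate of $T^*U(1)$.

The level set $y^{-1}(\xi)$ is the union of the $\TT$-orbits of the points
\[
\sigma(w)=\Big(w,\ \big(\sqrt{\ell_j(\Phi(w))}\big)_{j\in J},\ (1,\xi_i)_{i\notin J}\Big),\qquad w\in\Phi^{-1}(O\cap P).
\]
On overlaps, the level sets of different charts are identified by the $\TT$-equivariant maps that match the points $\sigma(w)$. This glues the reductions $X_O(M)\red{\xi}\TT$ to a Hamiltonian $K$-orbifold, which is the cut $M_P$.

\section{A global quotient for every cut}\label{quot}

\subsection{The Vinberg monoid}
Choose a finite set $\Gamma$ generating the monoid of dominant weights. Put $\Aff=\CC^\Delta$ and $V=\bigoplus_{\lambda\in\Gamma}V_\lambda\oplus\Aff$, with $G$ acting trivially on $\Aff$. A second copy $Z$ of $T_\CC$ acts on $V_\lambda$ by the scalar $\lambda$, and on $\Aff$ by the simple roots. For $t\in T_\CC$ we distinguish the two operators on $V$ as $t_G$ and $t_Z$.

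The Vinberg monoid $S_G$ \cite{Vin,AB1} is the closure of the image of $G\times Z$ in $\End V$. This agrees with the definition in \cite{MT}, since the highest weights $(\lambda,\lambda)$ and $(0,\alpha)$ of $V$ generate the monoid of weights used there. Each $s\in S_G$ is diagonal on $\Aff$, and its diagonal entries there form the point $\pi(s)\in\Aff$. Let $\zeta:S_G\to\ft^*$ be the moment map for the compact torus of $Z$.

Squares, square roots and absolute values of vectors are taken entrywise. Lemma \ref{homeo} provides Hermitian elements $p(x,b)\in S_G$ and numbers $m_\alpha(x,b)\ge0$, continuous in $(x,b)\in\ft^*_+\times\RR^\Delta_{\ge0}$, with the following property. Every $s$ with $\Phi(s)=x$ and $\pi(s)=\sqrt b$ lies in $Kp(x,b)K$, and
\begin{equation}\label{zeta}
\zeta(s)=x+\sum_\alpha m_\alpha(x,b)\,\alpha,\qquad\quad m_\alpha(x,b)=0\iff b_\alpha=0 .
\end{equation}

\subsection{Two base changes}
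Write $z^{[k]}=z^k$ for $k\ge0$ and $z^{[k]}=\bar z^{-k}$ for $k<0$. Let $\epsilon$ be a positive function on $\Omega$ which is smooth, in the sense that $\epsilon\circ q$ is smooth. The \emph{mixed base change} is
\[
\phi^\epsilon_\alpha(x,z)=\epsilon(x)\prod_i\Big(\frac{z_i}{1+|z_i|^2}\Big)^{[B_{i\alpha}]},\qquad \Omega_\phi=\Omega .
\]
Next let $I\subset\Delta$ be any subset such that $B_{i\alpha}\ge0$ for all $i$ and all $\alpha\in I$. The \emph{holomorphic base change} is
\[
\phi^I_\alpha(z)=\begin{cases}\prod_i z_i^{B_{i\alpha}}&\alpha\in I,\\ 0&\alpha\notin I,\end{cases}
\qquad \Omega_\phi=\Omega\setminus\{x\in P:\Delta(x)\not\subset I\}.
\]
For either choice of $\phi$, put
\[
S_\phi=\{(s,z)\in S_G\times\CC^n:\ \Phi(s)\in\Omega_\phi,\ \ \pi(s)=\phi(\Phi(s),z)\}.
\]
For $\phi=\phi^I$ this is an open subset of the affine variety $S_G\times_\Aff\CC^n$.

The set $S_\phi$ is preserved by $K\times K$ and by the action $t\cdot(s,z)=(\beta(t)_Zs,tz)$ of $\TT$, where $\beta(t)=\prod\beta_i(t_i)$. The latter action has moment map $y_i=\langle\beta_i,\zeta(s)\rangle+|z_i|^2$.

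Put $x=\Phi(s)$ and $\rho=|z|^2$. The vector $b(x,\rho)=|\phi(x,z)|^2$ is a smooth function of $\rho$. Using $\TT$ to make $z$ non-negative, we find from (\ref{zeta}) that on $S_\phi$
\begin{equation}\label{R}
y_i=\langle\beta_i,x\rangle+R_i(x,\rho),\qquad R_i(x,\rho)=\rho_i+\sum_\alpha B_{i\alpha}\,m_\alpha\big(x,b(x,\rho)\big).
\end{equation}
Moreover $R_i=0$ whenever $\rho_i=0$, because then $b_\alpha=0$ for all $\alpha$ with $B_{i\alpha}\neq0$.

\subsection{The level set}
By (\ref{R}), the equation $y=\xi$ reads $R(x,\rho)=\ell(x)$. We solve it for $\rho\in\RR^n_{\ge0}$.

\begin{lemma}\label{solve}
There is a smooth positive function $\epsilon_0$ on $\Omega$ with the following property. Let $\phi$ be $\phi^I$, or $\phi^\epsilon$ with $\epsilon\le\epsilon_0$, and let $x\in\Omega_\phi$.
\begin{enumerate}
\item If $x\notin P$, then $R(x,\rho)=\ell(x)$ has no solution.
\item If $x\in P$, it has exactly one solution $\rho(x)$, and $\rho_i(x)=0$ if and only if $i\in J(x)$. At this solution $\partial R/\partial\rho$ is invertible, and $\partial R_j/\partial\rho_j>0$ for $j\in J(x)$.
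\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the derivative. Let $x\in P\cap\Omega_\phi$ and $J=J(x)$, and suppose $\rho$ vanishes exactly on $J$. Since $x$ is good, $b_\alpha>0$ for all $\alpha\in\Delta(x)$. By Lemma \ref{smooth}, $R(x,\cdot)$ is smooth near $\rho$. For $j\in J$ the function $R_j$ vanishes on $\rho_j=0$, so the $j$-th row of $\partial R/\partial\rho$ is zero off the diagonal. The derivative of $(R_i)_{i\notin J}$ with respect to $(\log\rho_i)_{i\notin J}$ is the $J^c\times J^c$ block of
\begin{equation}\label{jac}
\diag(\rho)+B\,Q\,\widetilde B^{\,t}.
\end{equation}
Here $Q$ is the positive semidefinite matrix of Lemma \ref{estimates}(1). In the holomorphic case $\widetilde B=B$, and in the mixed case $\widetilde B_{i\alpha}=|B_{i\alpha}|(1-\rho_i)/(1+\rho_i)$. We shall use that a map on a convex set is injective if its derivative has positive definite symmetric part.

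\emph{The holomorphic case.} Since $m_\alpha=0$ for $\alpha\notin I$, we have $R_i\ge\rho_i$. This proves (1) and shows that any solution vanishes exactly on $J$. It also gives $\partial R_j/\partial\rho_j\ge1$ there for $j\in J$. The block (\ref{jac}) is positive definite, so $(R_i)_{i\notin J}$ is an injective local diffeomorphism of $\RR_{>0}^{J^c}$ into itself. It is proper, because $R_i\ge\rho_i$ and because $R_i$ is continuous on the closed orthant and vanishes on $\rho_i=0$. Hence it is bijective, and (2) follows.

\emph{The mixed case.} The assertions at $x$ involve only the number $\epsilon(x)$. By a partition of unity, it suffices to prove them for all $x$ near a given $x_0\in\Omega$ and all sufficiently small values of $\epsilon$. For all $\rho$ we have
\begin{equation}\label{bsmall}
b_\alpha\le\epsilon^2,\qquad\text{and}\qquad b_\alpha\le\epsilon^2\rho_i\ \text{ if }B_{i\alpha}\ne0 .
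\end{equation}
As $m$ is continuous and $m(x_0,0)=0$, we can make $m$ as small as we like, uniformly in $\rho$. If $x_0\notin P$, some $\ell_i$ is negative and bounded away from $0$ near $x_0$. Then $R_i>\ell_i$ for small $\epsilon$, and we are done.

Suppose $x_0\in P$, and put $J_0=J(x_0)$. Choose $c>0$ with $\ell_i\ge2c$ near $x_0$ for all $i\notin J_0$. Fix a small $\delta>0$ with $\delta\sum_\alpha|B_{i\alpha}|\le\frac12$ for all $i$. If $j\in J_0$ and $B_{j\alpha}\ne0$, then $\alpha\notin\Delta(x_0)$, because $x_0$ is good. So by (\ref{bsmall}) and Lemma \ref{estimates}(2) we can arrange that, for all $\rho$,
\[
m_\alpha\le\delta c\ \text{ for all }\alpha,\qquad m_\alpha\le\delta\rho_j\ \text{ if }j\in J_0\text{ and }B_{j\alpha}\ne0 .
\]
Then $|R_j-\rho_j|\le\rho_j/2$ for $j\in J_0$, and $|R_i-\rho_i|\le\ell_i(x)/4$ for $i\notin J_0$. The first inequality proves (1), since a nearby $x\notin P$ has $\ell_j(x)<0$ for some $j\in J_0$. It also gives $\partial R_j/\partial\rho_j\ge\frac12$ at a solution, for $j\in J(x)$.

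For $x\in P$, the two inequalities confine all solutions to the box
\[
\ell_i(x)/2\le\rho_i\le2\ell_i(x),\qquad i=1,\dots,n .
\]
On this box $\rho_i\ge c$ for $i\notin J_0$. Thus $m_\alpha\le\delta\rho_i$ whenever $B_{i\alpha}\neq0$, and $|R_i-\rho_i|\le\rho_i/2$ for all $i$. So $R_i\le\ell_i$ on the lower $i$-th face and $R_i\ge\ell_i$ on the upper one. The Poincar\'e--Miranda theorem yields a solution.

Finally, for $v\in\RR^{J^c}$, Lemma \ref{estimates}(1) bounds the quadratic form $Q$ at both $B^tv$ and $\widetilde B^tv$ by
\[
C_0\,n\sum_{i,\alpha}m_\alpha B_{i\alpha}^2v_i^2\ \le\ C_1\delta\sum_i\rho_iv_i^2
\]
on the box, where $C_1$ depends only on $V$ and $B$. By the Cauchy--Schwarz inequality, the same bound holds for $|v\cdot BQ\widetilde B^tv|$. If $\delta$ was chosen with $C_1\delta<1$, the block (\ref{jac}) has positive definite symmetric part throughout the box. The box is convex in the coordinates $(\log\rho_i)_{i\notin J}$, so uniqueness and invertibility follow.
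\end{proof}

\subsection{Identification with the cut}
We can now prove the main theorem.

\begin{theorem}\label{main}
Let $P$ be any polyhedral set, and let $\phi$ be $\phi^I$, or $\phi^\epsilon$ with $\epsilon\le\epsilon_0$. Near $y^{-1}(\xi)$, the set $S_\phi$ is a symplectic submanifold of $\End V\times\CC^n$, and it is a complex submanifold if $\phi=\phi^I$. The torus $\TT$ acts locally freely on $y^{-1}(\xi)$, and there is an isomorphism of Hamiltonian $K\times K$-orbifolds
\[
\big(\Phi^{-1}(\Omega_\phi)\big)_P\ \cong\ S_\phi\red{\xi}\TT ,
\]
where $\Phi^{-1}(\Omega_\phi)$ is taken in $T^*K$.
\end{theorem}

For $\phi=\phi^\epsilon$, the space being cut is the largest invariant open subset of $T^*K$ for which $P$ is admissible.

\begin{proof}
Fix $x_0\in P\cap\Omega_\phi$, with $L$, $U$, $O\subset\Omega_\phi$ and $J$ as in Section \ref{cut}. We shall identify a neighborhood of the level set in $X_O(T^*K)$ with an open subset of $S_\phi$.

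\emph{Coordinates.} Let $\gamma\in U$ and let $\rho\ge0$ be near $\rho(x_0)$. Then $b=b(q(\gamma),\rho)$ has $b_\alpha>0$ for $\alpha\in\Delta(x_0)$. Lemma \ref{smooth} gives an element
\[
p(\gamma,b)=\exp\big(\hat H(\gamma,b)/2\big)\,D_L(\sqrt b)
\]
with moment $\gamma$, whose square is smooth in $(\gamma,b)$. Since $\zeta(p)$ is linear in $p^2$, the $L$-invariant functions
\[
y_i(\gamma,\rho)=\rho_i+\big\langle\beta_i,\zeta(p(\gamma,b))\big\rangle=\langle\beta_i,q(\gamma)\rangle+R_i(q(\gamma),\rho)
\]
are smooth. For $j\in J$ we have $\langle\beta_j,q(\gamma)\rangle=\langle\beta_j,\gamma\rangle$, and $R_j$ vanishes on $\rho_j=0$. Hence
\[
y_j=\langle\beta_j,\gamma\rangle+u_j(\gamma,\rho)\,\rho_j
\]
with $u_j$ smooth and $L$-invariant. By Lemma \ref{solve}, $u_j>0$ and $\partial y/\partial\rho$ is invertible at $(x_0,\rho(x_0))$.

Apply the inverse function theorem and shrink $U$. For some $\eta>0$, the map $(\gamma,\rho)\mapsto(\gamma,y)$ is then a diffeomorphism from an $L$-invariant neighborhood $\mathcal W$ of $(x_0,\rho(x_0))$ in $U\times\RR^n_{\ge0}$ onto
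\[
\{(\gamma,y):\ \gamma\in U,\ |y-\xi|<\eta,\ y_j\ge\langle\beta_j,\gamma\rangle\text{ for }j\in J\}.
\]
We regard $\rho$ and the $u_j$ as smooth functions of $(\gamma,y)$.

\emph{The map.} Let $X\subset X_O(T^*K)$ be the open set $|y-\xi|<\eta$. Its points have the form
\[
t\cdot\big(\mathcal L_h(\gamma,k),\,v,\,(1,y_i)_{i\notin J}\big),\qquad t\in U(1)^{J^c},\quad h,k\in K,\quad \gamma\in U .
\]
Put $z_j=v_j/\sqrt{u_j}$ for $j\in J$ and $z_i=\sqrt{\rho_i}$ for $i\notin J$, so that $|z|^2=\rho$. Put $a=\phi(q(\gamma),z)$. For $\alpha\in\Delta(x_0)$ the entry $a_\alpha$ involves no $z_j$ with $j\in J$, and it is positive. So $D_L(a)$ is defined, and we send the above point to
\[
\Psi=t\cdot\Big(h\,\exp\big(\hat H(\gamma,|a|^2)/2\big)\,D_L(a)\,k,\ z\Big).
\]
Replacing $(h,\gamma,k)$ by $(hl^{-1},l\gamma,lk)$ with $l\in L$ does not change this, since $H$ is equivariant and $D_L(a)$ commutes with $L$. Thus $\Psi$ is a well-defined smooth map, including at points where some $v_j=0$. By construction it takes values in $S_\phi$, preserves $\mu$ and $y$, and commutes with $K\times K\times U(1)^{J^c}$.

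It also commutes with $t'\in U(1)^J$. Indeed, $t'$ replaces $k$ by $\beta(t')k$, $z$ by $t'z$, and $a_\alpha$ by $\alpha(\beta(t'))a_\alpha$. By (\ref{tZ}), this multiplies $D_L(a)k$ by $\beta(t')_Z$.

\emph{The map is a symplectic immersion.} We check that $\Psi^*\theta=\theta$ on the dense set where all $v_j\neq0$. Both forms are $\TT$-invariant, and both take the value $y_i$ on the $i$-th generating vector field. It is therefore enough to compare them on the section $\{t=1,\ v_j>0\}$ of the $\TT$-action. There $z$ is real, and the point over $(\gamma',k')=(h\gamma,hk)$ has $s=p'k'$, where $p'=hp(\gamma,b)h^{-1}$ is Hermitian with moment $\gamma'$. By (\ref{oneform}), both forms equal $\langle dk'\,k'^{-1},\gamma'\rangle$. Since $d\theta$ is non-degenerate on $X$, it follows that $\Psi$ is an immersion.

\emph{The map is an embedding with open image.} Suppose two points have the same image. Their values of $\mu$ and $y$ agree, so we may use the same $h$ and $\gamma$ for both. Then $z$ determines $t$ and $v$, and we are left with $D_L(a)k_1=D_L(a)k_2$. Taking adjoints shows that $k_1k_2^{-1}$ fixes every highest weight vector of $V$, so $k_1=k_2$.

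The image is the open set $\{(s,z)\in S_\phi:(\Phi(s),|z|^2)\in\mathcal W\}$. To see that such a point is attained, use $\TT$ to make $z\ge0$; then $s\in Kp(x,b)K$ by Lemma \ref{homeo}. Moreover $\Psi$ is proper onto this set, because $(\Phi,y):X\to O\times\{|y-\xi|<\eta\}$ is proper. So $\Psi$ is an embedding.

\emph{Gluing.} By Lemma \ref{solve}, the level set $y^{-1}(\xi)\subset S_\phi$ lies over $P$, and its part over $O$ is contained in $\Psi(X)$. This proves that $S_\phi$ is a symplectic submanifold near the level set. The action of $\TT$ is locally free because it is so on $X$. If $x\in O\cap P$, then
\[
\Psi\big(\sigma(hx,k)\big)=\Big(h\,p\big(x,b(x,\rho(x))\big)\,h^{-1}k,\ \sqrt{\rho(x)}\Big),
\]
which does not depend on the chart. The maps $\Psi$ are thus compatible with the gluing of Section \ref{cut}, and they induce the stated isomorphism.

If $\phi=\phi^I$, the submanifold $\Psi(X)$ is open in a complex variety. Its tangent spaces are complex at the dense set of regular points, and hence everywhere.
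\end{proof}

\begin{corollary}\label{allcuts}
Let $M$ be any Hamiltonian $K$-orbifold and let $P$ be admissible for $M$. For $\phi=\phi^\epsilon$ with $\epsilon\le\epsilon_0$,
\[
M_P\cong(M\times S_\phi)\red{(0,\xi)}(K\times\TT),
\]
and the action on the level set is locally free. If $\Phi(M)$ is compact, $\epsilon$ may be replaced by any sufficiently small constant, which gives (\ref{formula}) for a real rational map $\CC^n\to\Aff$.

The same holds for $\phi=\phi^I$ if $\Phi(M)\cap P$ meets only walls of roots in $I$. In that case $M_P$ is K\"ahler if $M$ is. If moreover $M$ is a projective manifold with the Fubini--Study form and moment map of an equivariant embedding, and $\xi$ is rational, then $M_P$ is projective.
\end{corollary}

\begin{proof}
On the zero level of $K$ we have $\Phi(s)=\Phi(w)$, where $w\in M$. So only the part of $S_\phi$ over a neighborhood of $\Phi(M)\subset\Omega_\phi$ matters. By (\ref{unit}), reduction against $M$ turns $X_O(T^*K)$ into $X_O(M)$, compatibly with $\TT$, $y$ and $\sigma$. The maps $\Psi$ therefore identify the right-hand side with the charts of $M_P$ and their gluing. Local freeness is the admissibility condition. If $\Phi(M)$ is compact, every small constant agrees near $\Phi(M)$ with a smooth function $\epsilon\le\epsilon_0$.

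For $\phi=\phi^I$ and $M$ K\"ahler, the reduction is a K\"ahler quotient. In the projective case, the Kempf--Ness theorem in the form of \cite[\S6]{King}, applied to the affine cone over $M$, identifies it with a GIT quotient of $M\times(S_G\times_\Aff\CC^n)$. This quotient is compact and projective over an affine variety, so it is projective.
\end{proof}

\section{Cuts that preserve K\"ahler structures}\label{kahler}

\subsection{Wall-positive polyhedral sets}

\begin{definition}
Let $I(P)$ be the set of simple roots whose wall contains a facet of $P$. We call $P$ \emph{wall-positive} if $B_{i\alpha}\ge0$ for all $i$ and all $\alpha\in I(P)$.
\end{definition}

We saw in Section \ref{prelim} that $\Delta(x)\subset I(P)$ for every good point $x$. So if $P$ is wall-positive, $\phi=\phi^{I(P)}$ is defined and $\Omega_\phi=\Omega$.

The definition constrains facets that may be far from the wall. The next lemma shows that it can nevertheless fail only through an obtuse angle at the wall itself.

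\begin{lemma}\label{obtuse}
If $P$ is not wall-positive, there is a point $x_0\in P$ with $\Delta(x_0)=\{\alpha\}$ and $J(x_0)=\{j\}$, such that $B_{j\alpha}<0$ and $\beta_j\notin\RR\alpha^\vee$.
\end{lemma}

\begin{proof}
Choose $\alpha\in I(P)$ and $i$ with $B_{i\alpha}<0$, and let $F$ be the facet in the wall of $\alpha$. Within its hyperplane, $F$ is cut out by the inequalities of the facets adjacent to it.

Suppose the outward normals of all these facets pair non-negatively with $\alpha$. For $x\in P$, the projection $x'=x-\frac12\langle\alpha^\vee,x\rangle\alpha$ then satisfies their inequalities, so $x'\in F$. But if $x$ lies on the $i$-th facet and off the wall, then $\ell_i(x')=\frac12\langle\alpha^\vee,x\rangle B_{i\alpha}<0$. This is a contradiction.

Hence the outward normal of some adjacent facet $F'$ pairs negatively with $\alpha$. Since $\langle-\alpha'^\vee,\alpha\rangle\ge0$ for simple roots $\alpha'\neq\alpha$, this normal is some $\beta_j$. Adjacency gives $\beta_j\notin\RR\alpha^\vee$. Take $x_0$ in the relative interior of $F\cap F'$. It lies on no other facet, so $J(x_0)=\{j\}$. The normal cone of $P$ at $x_0$ is generated by $-\alpha^\vee$ and $\beta_j$, and its non-zero elements pair negatively with $\alpha$. It therefore contains no $-\alpha'^\vee$ with $\alpha'\ne\alpha$, so $\Delta(x_0)=\{\alpha\}$.
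\end{proof}

The point $x_0$ is not good. Theorem \ref{main} and the Kempf--Ness theorem therefore give the following.

\begin{corollary}\label{universal}
Every universal polyhedral set is wall-positive. For such a set, with the fibered product taken along $\phi^{I(P)}$,
\[
(T^*K)_P\cong(S_G\times_\Aff\CC^n)\red{\xi}\TT .
\]
Thus $(T^*K)_P$ is K\"ahler, and it is projective over an affine variety if $\xi$ is rational.
\end{corollary}

\subsection{The characterization}

\begin{theorem}\label{sharp}
For a polyhedral set $P$, the following are equivalent. In (2)--(4), $M$ ranges over Hamiltonian $K$-orbifolds for which $P$ is admissible.
\begin{enumerate}
\item $P$ is wall-positive.
\item There is a K\"ahler Hamiltonian $K\times K$-orbifold $\mathcal A$ such that every $M_P$ is isomorphic to $(M\times\mathcal A)\red{0}K$, with $0$ a regular value.
\item $M_P$ is K\"ahler whenever $M$ is K\"ahler.
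\item $M_P$ is K\"ahler whenever $M$ is a projective manifold with an invariant K\"ahler form.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(1)\Rightarrow(2)$, take $\mathcal A=S_\phi\red{\xi}\TT$ with $\phi=\phi^{I(P)}$, and use Corollary \ref{allcuts} and reduction in stages. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear.

Suppose now that $P$ is not wall-positive, and take $x_0$, $\alpha$ and $j$ from Lemma \ref{obtuse}. We place a variant of the examples of Tolman \cite{Tol} and Woodward \cite{Woo98a} in a small slice $U$ at $x_0$, chosen so that $\ell_i>0$ on $O$ for $i\ne j$.

\emph{The manifold.} The group $L=K_{x_0}$ has semisimple rank one. Since $\beta_j\notin\RR\alpha^\vee$, it has a character $\chi$ with
\[
\kappa=-\langle\beta_j,\alpha\rangle/\langle\beta_j,\chi\rangle\in(0,1).
\]
Let $Y\cong\mathbb P^3$ be the projective space of $2\times2$ matrices. Let $L$ act by left multiplication through its adjoint group $PU(2)$, with $t\in T$ acting as $\diag(\alpha(t),1)$, combined with right multiplication by $\diag(\chi,1)$.

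For a matrix $s$ of norm one, let $u$ be the first diagonal entry of $ss^*$ minus the second, and let $v$ be the same difference for $s^*s$. Let $r\ge0$ be the difference of the eigenvalues of $ss^*$. The image of $(r,v)$ is the triangle $|v|\le r\le1$. For small $\eta>0$, scale the Fubini--Study form and shift the moment map by a central constant so that the $T$-moment map is
\[
x_0+\eta\Big(u\,\alpha+\big(v-\tfrac{1-\kappa}2\big)\chi\Big).
\]
Then $\mu(Y)\subset U$, and $\Phi$ is given by the same expression with $r$ in place of $u$. The inequality $\ell_j\ge0$ becomes
\begin{equation}\label{line}
v-\tfrac12\le\kappa\,(r-\tfrac12).
\end{equation}

By Lemma \ref{crosskahler}, the induced manifold $M=K\times_LY$ is compact K\"ahler. It has finitely many $T$-fixed points. A compact K\"ahler manifold carrying a holomorphic vector field with finite non-empty zero set has $h^{2,0}=0$ \cite{CL}, so $M$ is projective by Kodaira's theorem.

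The set $P$ is admissible for $M$. Indeed, $\Phi(M)$ meets a wall only at $(r,v)=(0,0)$, where (\ref{line}) is strict. The circle $\beta_j$ acts on the four matrix units with distinct weights, proportional to $1-\kappa$, $-\kappa$, $1$ and $0$. So its fixed points in $Y$ lie over $(1,\pm1)$, where equality does not hold in (\ref{line}).

Suppose $M_P$ is K\"ahler. By Lemma \ref{crosskahler}, so is its cross-section over $U$, which is the cut $Y'$ of the $L$-manifold $Y$ along (\ref{line}). We show that this is impossible.

\emph{Two spheres in $Y'$.} The image of $(r,v)$ on $Y'$ is the quadrilateral with vertices $(0,0)$, $(1,-1)$, $(1,\frac{1+\kappa}2)$ and $(\frac12,\frac12)$. The functions $u$ and $v$ are Hamiltonians for one-parameter subgroups of $T$, and the subgroup for $v$ is central in $L$.

The set $\Sigma_A=\{v=-1\}$ is an $L$-orbit. It is a sphere with two $T$-fixed points $A_\pm$, where $u(A_\pm)=\pm1$ and $A_-=[\diag(0,1)]$.

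The points of $Y$ with $u=r=v=\frac12$ form a circle in the projective line of diagonal matrices. The cut collapses this circle to a $T$-fixed point $C_+$. Its orbit $\Sigma_C$ is a sphere with one further $T$-fixed point $C_-$, and $u(C_\pm)=\pm\frac12$.

The $T$-cross-section of $Y'$ through $C_+$ has dimension four. By the local normal form, its two weights at $C_+$ point along the edges of the quadrilateral, in the directions $(-1,-1)$ and $(1,\kappa)$. Because $\kappa>0$, the sphere $\Sigma_C$ is a non-degenerate critical component of $v$ of index exactly $2$.

\emph{The contradiction.} Consider the upward gradient flow of $v$ for an invariant K\"ahler metric. The diagonal matrices with $v<\frac12$ form a disc $\Lambda$ in the uncut part of $Y'$, with closure $\Lambda\cup\{C_+\}$. This disc is open in the fixed locus of the identity component of $\ker(\alpha+\chi)\subset T$, so the gradient is tangent to it. Its only critical point is $A_-$. Hence $\Lambda$ contains a gradient line from $A_-$ to $C_+$.

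In an orbifold chart, the stable manifold of $C_+$ is two-dimensional and is rotated by the center of $L$. So the center permutes the non-constant gradient lines ending at $C_+$ transitively, and they all start at $A_-$. By $L$-invariance, all non-constant gradient lines ending at $lC_+$ start at $lA_-$. This defines a continuous map $f:\Sigma_C\to\Sigma_A$ with $f(C_\pm)=A_\mp$.

Since the complex structure is integrable and invariant, the gradient flows of $u$ and $v$ commute. The flow of $u$ therefore preserves $\Sigma_C$, permutes the gradient lines of $v$, and commutes with $f$. A non-constant gradient line of $u$ in $\Sigma_C$ runs from $C_-$ to $C_+$. Its image under $f$ is then an upward gradient line of $u$ from $A_+$ to $A_-$. This is absurd, as $u(A_+)>u(A_-)$.
\end{proof}

\section{Comparison with earlier constructions}\label{compare}

\subsection{Martens and Thaddeus}
If $P$ is outward-positive we may take $I=\Delta$, and $S_G\times_\Aff\CC^n$ is then the Cox--Vinberg monoid of \cite{MT}. If $P$ is also universal, Theorem \ref{main} and Corollary \ref{allcuts} reduce to \cite[Theorem 3.4 and Corollary 3.5]{MT}. The universal cut, the base change of $S_G$, and the comparison through a polar decomposition are all ideas from that paper, although our proof does not rely on its theorem. The universal sets in \cite[Figure 3]{MT}, none of which is outward-positive, are covered by Corollary \ref{universal}.

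\subsection{Reductive varieties and contraction}
The degenerate fibers of $\pi$ and their equivariant completions belong to Alexeev and Brion's theory of reductive varieties \cite{AB1,AB2}. What Corollary \ref{universal} adds is the identification of every universal cut with a variety of this kind. For $I=\emptyset$, Corollary \ref{allcuts} says that a cut avoiding all walls is an Abelian cut of $(M\times\pi^{-1}(0))\red{0}K$. The latter space is the symplectic contraction of Hilgert, Manon and Martens \cite{HMM}, and this extreme case is implicit in their work.

\subsection{K\"ahler criteria}
Woodward \cite{Woo98b} studied when a compact multiplicity-free manifold is K\"ahler, and Cupit-Foutou, Pezzini and Van Steirteghem \cite{CPV} gave a complete criterion. That criterion applies to $(T^*K)_P$ when it is a compact manifold. Theorem \ref{sharp} concerns the cutting operation on all spaces, with no assumption of compactness or multiplicity-freeness. It shows that reduction against a fixed K\"ahler space, as in \cite{Wei,Par}, can reproduce the Woodward--Meinrenken cut exactly when $P$ is wall-positive. We make no claim about K\"ahler structures that are not $K$-invariant.

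\appendix

\section{Polar coordinates on the Vinberg monoid}\label{polar}

We use the following standard fact about toric moment maps \cite[\S\S3.1, 4.1, 4.2]{Ful}.

\begin{quote}
$(*)$ Let $u_e$ be finitely many lattice vectors generating a cone $C$, and let $c_e>0$. Consider the vectors $w=(c_e\exp\langle H,u_e\rangle)_e$, as $H$ varies. The closure of this set is a disjoint union of pieces indexed by the faces $F$ of $C$, the piece for $F$ being obtained by setting $w_e=0$ for $u_e\notin F$. The map $w\mapsto\sum w_eu_e$ sends this piece bijectively onto the relative interior of $F$.
\end{quote}

Choose an orthonormal basis of $V$ consisting of weight vectors of the $V_\lambda$ and the standard basis of $\Aff$. To each basis vector $e$ attach its $G$-weight $\nu_e$ and a \emph{depth} $d_e\in\mathbb Z_{\ge0}^\Delta$. For $e\in V_\lambda$ the depth is given by $\lambda-\nu_e=\sum d_{e\alpha}\alpha$. The $\alpha$-th basis vector of $\Aff$ has weight $0$, and its depth is the unit vector $1_\alpha$.

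The vectors of depth zero are the highest weight vectors of the $V_\lambda$. Their common stabilizer in $G$ is unipotent, so their common stabilizer in $K$ is trivial.

For $a\in\Aff$, let $D(a)$ multiply $e$ by $a^{d_e}=\prod_\alpha a_\alpha^{d_{e\alpha}}$. Then
\begin{equation}\label{tZ}
t_Z=t_G\,D\big((\alpha(t))_\alpha\big),\qquad t\in T_\CC .
\end{equation}
It follows that $D(a)\in S_G$ for all $a$, and $\pi(D(a))=a$.

Let $N\subset S_G$ be the closure of the image of $\exp(i\ft\oplus i\ft)$. By (\ref{tZ}), it is the closure of the set of operators $\exp(\hat H/2)D(\sqrt b)$ with $H\in\ft$ and $b>0$. For $p\in N$ write $p^2e=w_ee$, and put
\[
x=\sum_e w_e\nu_e,\qquad m=\sum_e w_ed_e,\qquad b=\pi(p)^2 .
\]
Then $\mu(p)=x$ and $\zeta(p)=x+\sum m_\alpha\alpha$. Let $N_+\subset N$ be the subset where $x\in\ft^*_+$.

\begin{lemma}\label{homeo}
The map $(x,b):N_+\to\ft^*_+\times\RR_{\ge0}^\Delta$ is a homeomorphism. Write $p(x,b)$ for its inverse and $m(x,b)$ for the corresponding value of $m$. Then $m_\alpha(x,b)=0$ if and only if $b_\alpha=0$. Every $s\in S_G$ with $\Phi(s)=x$ and $\pi(s)=\sqrt b$ lies in $Kp(x,b)K$.
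\end{lemma}

\begin{proof}
Apply $(*)$ to the vectors $(\nu_e,d_e)$. For $p\in N_+$ we have
\[
(x,m)=(x,0)+\sum m_\alpha(0,1_\alpha),
\]
and all terms lie in the cone $C$. So the face belonging to $p$ is the smallest one containing $(x,0)$ and those $(0,1_\alpha)$ with $m_\alpha>0$. In particular $m_\alpha>0$ implies $b_\alpha>0$. The converse holds because $m_\alpha\ge b_\alpha$.

Two points with the same $(x,b)$ therefore belong to the same face, and $w'_e=w_e\exp(\langle H,\nu_e\rangle+u\cdot d_e)$ for some $H$ and $u$. If $b_\alpha>0$ then $u_\alpha=0$. If $b_\alpha=0$ then $d_{e\alpha}=0$ whenever $w_e>0$. So we may drop $u$, and
\[
0=\langle H,x'-x\rangle=\sum_e w_e\big(\exp\langle H,\nu_e\rangle-1\big)\langle H,\nu_e\rangle .
\]
Every term is non-negative, so $w'=w$. This proves injectivity.

For surjectivity, fix $b$ and apply $(*)$ to those $\nu_e$ for which $c_e=b^{d_e}$ is non-zero. They include $\Gamma$, so their cone contains $\ft^*_+$.

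For properness it suffices, by density and Weyl symmetry, to bound $w_e=c_e\exp\langle H,\nu_e\rangle$ when $b>0$ and $x\in\ft^*_+$ are bounded. The convex function $\sum_e(w'_e\log(w'_e/c_e)-w'_e)$ on $\{w'\ge0:\sum w'_e\nu_e=x\}$ has a critical point, hence its minimum, at $w$. Compare $w$ with a bounded $w'$ supported on the vectors of depth zero, where $c_e=1$. This bounds the minimum from above. As the $c_e$ are bounded, it bounds $w$.

Finally, the Cartan decomposition of $G\times Z$ and compactness show that any $s\in S_G$ is $hpt_Zk$ with $h,k\in K$, $t\in T$ and $p\in N$. Using the Weyl group we may take $p\in N_+$. If $\Phi(s)=x$ and $\pi(s)=\sqrt b$, then $p=p(x,b)$, and $\alpha(t)=1$ whenever $b_\alpha>0$. The other $\alpha$ have $d_{e\alpha}=0$ whenever $w_e>0$. Hence $pt_Z=pt_G$ by (\ref{tZ}).
\end{proof}

Now fix $x_0\in\ft^*_+$, with $L=K_{x_0}$ and a slice $U$. Let $\Aff_L$ be the set of $a\in\Aff$ such that $a_\alpha$ is real and positive for all $\alpha\in\Delta(x_0)$, and let $\Aff_L^+=\Aff_L\cap\RR^\Delta_{\ge0}$. For $a\in\Aff_L$ put
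\[
\tau(a)=\exp\Big(-i\sum_{\alpha\in\Delta(x_0)}(\log a_\alpha)\,\varpi_\alpha^\vee\Big)\in T_\CC,\qquad D_L(a)=\tau(a)_G\,D(a),
\]
where the $\varpi^\vee_\alpha$ are the fundamental coweights. By (\ref{tZ}), $D_L(a)=\tau(a)_ZD(a')$, where $a'$ is $a$ with its $\Delta(x_0)$-entries replaced by $1$. So $D_L(a)$ commutes with $L$. It depends smoothly on $a$, satisfies $\pi(D_L(a))=a$, and is non-zero on each vector of depth zero.

\begin{lemma}\label{smooth}
There is an $L$-equivariant map $H:U\times\Aff^+_L\to\fl$, smooth up to the boundary, such that $p(\gamma,b)=\exp(\hat H(\gamma,b)/2)D_L(\sqrt b)$ has moment $\gamma$. For $\gamma=x\in O$ this is the element of Lemma \ref{homeo}, and
\begin{equation}\label{wform}
w_e=b^{d_e}\exp\langle H',\nu_e\rangle
\end{equation}
with $H'\in\ft$ smooth in $(x,b)$.
\end{lemma}

\begin{proof}
Put $F_b(H)=\Tr(\exp(\hat H)D_L(b))$ for $H\in\fl$. The operator $p=\exp(\hat H/2)D_L(\sqrt b)$ commutes with the center of $L$, so $\mu(p)\in\fl^*$. Since $D_L(b)$ commutes with $L$, we get $\mu(p)=dF_b(H)$. The Hessian of $F_b$ in the direction $X$ is
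\[
\int_0^1\big\|\exp(t\hat H/2)\,\hat X\exp((1-t)\hat H/2)\,D_L(\sqrt b)\big\|^2\,dt .
\]
It vanishes only if $X$ kills the vectors of depth zero, that is, only if $X=0$. So $dF_b$ is an equivariant diffeomorphism onto an open subset of $\fl^*$.

The weights of the image of $D_L(b)$ include $W_L\Gamma$, where $W_L$ is the Weyl group of $L$. By $(*)$, the set $dF_b(\ft)$ contains the interior of $W_L\ft^*_+$, and hence contains $U\cap\ft^*$. Thus $H(\gamma,b)=(dF_b)^{-1}(\gamma)$ is defined on $U$, and it lies in $\ft$ for $\gamma\in O$. It is smooth by the implicit function theorem, since $F_b$ is polynomial in the entries of $b$ that may vanish. The last assertion follows by absorbing $\tau(b)_G$ into the exponential.
\end{proof}

The second of the following estimates is taken at $b=0$, where Lemma \ref{smooth} need not apply.

\begin{lemma}\label{estimates}\
\begin{enumerate}
\item Suppose $b_\alpha>0$ for all $\alpha\in\Delta(x)$. Let $Q$ be the derivative at $u=0$ of $u\mapsto m\big(x,(b_\alpha\exp u_\alpha)_\alpha\big)$. Then $Q$ is symmetric, and
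\[
0\le u\cdot Qu\le C_0\sum_\alpha m_\alpha u_\alpha^2,\qquad C_0=\max_e\sum_\alpha d_{e\alpha}.
\]
\item If $\alpha\notin\Delta(x_0)$, there is a constant $C$ with $m_\alpha(x,b)\le Cb_\alpha$ for all $(x,b)$ near $(x_0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Differentiating (\ref{wform}) in the direction $u$ gives $\dot w_e=w_ef_e$, where $f_e=u\cdot d_e+\langle\dot H',\nu_e\rangle$. Since $x$ is fixed, $\sum w_ef_e\nu_e=0$. Use the inner product with weights $w_e$ on functions on $\{e:w_e>0\}$. Then $f$ is the projection of $e\mapsto u\cdot d_e$ to the orthogonal complement of the functions $e\mapsto\langle X,\nu_e\rangle$, $X\in\ft$. If $\tilde u$ likewise gives $\tilde f$, it follows that $\tilde u\cdot Qu=\sum w_ef_e\tilde f_e$. So $Q$ is symmetric and positive semidefinite, and
\[
u\cdot Qu\le\sum_ew_e(u\cdot d_e)^2\le C_0\sum_{e,\alpha}w_ed_{e\alpha}u_\alpha^2=C_0\sum_\alpha m_\alpha u_\alpha^2 .
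\]

(2) By continuity we may assume $b>0$, so that (\ref{wform}) holds. For any weight $\lambda$ put $h_\lambda=\exp\langle H',\lambda\rangle$, and for $\alpha'\in\Delta$ put $r_{\alpha'}=b_{\alpha'}/h_{\alpha'}$. Then $w_e=h_\lambda r^{d_e}$ for $e\in V_\lambda$. With $k_e=\langle\alpha'^\vee,\nu_e\rangle$, pairing each weight with its reflection gives
\[
0\le\langle\alpha'^\vee,x\rangle=\sum_{k_e>0}k_ew_e\big(1-r_{\alpha'}^{k_e}\big).
\]
Hence $r_{\alpha'}\le1$ for all $\alpha'$. For $\lambda\in\Gamma$ the number $h_\lambda$ is one of the $w_e$, so it extends continuously to $(x_0,0)$. In particular, $h_\lambda$ is bounded near that point for each dominant weight $\lambda$.

Since $m(x_0,0)=0$, only vectors of depth zero contribute to $x_0=\sum w_e\nu_e$ at that point. As $\langle\alpha^\vee,x_0\rangle>0$, there is some $\lambda\in\Gamma$ with $\langle\alpha^\vee,\lambda\rangle>0$ for which $h_\lambda$ is bounded away from zero nearby. The weight $2\lambda-\alpha$ is dominant, so
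\[
r_\alpha=b_\alpha\,h_{2\lambda-\alpha}/h_\lambda^2\le C'b_\alpha .
\]
Every $w_e$ with $d_{e\alpha}>0$ either equals $b_\alpha$ or is at most $h_{\lambda'}r_\alpha$ for some $\lambda'\in\Gamma$. Summing gives the claim.
\end{proof}

\section{K\"ahler structures on cross-sections}\label{cross}

The complex structure in the next lemma is familiar from symplectic implosion \cite{GJS} and its parabolic version \cite{Kir}. We include the short proof.

\begin{lemma}\label{crosskahler}
Let $U$ be a slice at $x_0$ and let $L=K_{x_0}$. If $M$ is a K\"ahler Hamiltonian $K$-orbifold, then $\mu^{-1}(U)$ is a K\"ahler $L$-orbifold. If $Y$ is a K\"ahler Hamiltonian $L$-manifold with moment image in $U$, then $K\times_LY$ is a K\"ahler Hamiltonian $K$-manifold with cross-section $Y$.
\end{lemma}

\begin{proof}
Let $X=U\times K$ be the cross-section of $T^*K$. Let $b$ be the indicator vector of $\Delta(x_0)$, and put $\Pi=D_L(b)$. This is an orthogonal projection commuting with $L$. The map $(\gamma,k)\mapsto p(\gamma,b)k$ is $L\times K$-equivariant, and it is a symplectic immersion of $X$ into $\End V$ by (\ref{oneform}). It takes values in the orbit $\Pi G$, which is a complex submanifold.

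If $E$ is a root vector for a negative root that is not a root of $L$, then $\Pi E=0$. Hence $\dim_\RR\Pi G\le\dim K+\dim L=\dim X$. The map is therefore a local diffeomorphism to $\Pi G$, and pulling back the complex structure makes $X$ K\"ahler.

The two spaces in the statement are the reductions by free actions
\[
\mu^{-1}(U)=(M\times X)\red{0}K,\qquad K\times_LY=(Y\times\overline X)\red{0}L,
\]
where $\overline X$ has the opposite symplectic and complex structures. So both are K\"ahler.
\end{proof}

\end{document}
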